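\documentclass[a4paper,12pt]{article}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,cite}

\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\DeclareMathOperator*{\Res}{Res}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\large\bf A short proof of solvability and stability\\ of the inverse problem for the quadratic differential pencil}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

{\bf Abstract.} We give a short proof of the theorems of Bondarenko and Gaidel on global solvability and on local solvability and stability of the inverse spectral problem for the quadratic pencil. The potentials are complex-valued, and eigenvalues may be multiple and may split. The main equation is written as a Hilbert--Schmidt equation on a union of circles. An algebraic identity then replaces all estimates for derivatives of its solution, and an explicit solution at the right endpoint identifies the spectrum. The solvability argument needs only summable perturbations of the spectral data.

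\section{Introduction}

We study the Dirichlet problem $L(q_0,q_1)$:
\begin{equation}\label{eqv}
-y''+(2\la q_1(x)+q_0(x))y=\la^2y,\quad x\in(0,\pi),\qquad y(0)=y(\pi)=0.
\end{equation}
The potentials are complex-valued, $q_1\in C[0,\pi]$, and $q_0\in C^{-1}[0,\pi]$. The last inclusion means that $q_0=\sigma'$ as a distribution, with $\sigma\in C[0,\pi]$. We normalize $\sigma(0)=0$ and read the equation as the system
\begin{equation}\label{sys}
y'=\sigma y+y^{[1]},\qquad (y^{[1]})'=(2\la q_1-\la^2-\sigma^2)y-\sigma y^{[1]}.
\end{equation}
The inverse problem asks for $q_0$ and $q_1$, given the eigenvalues and the principal parts of the Weyl function.

For real potentials under a positivity condition, inverse problems for this equation were solved by Gasymov and Guseinov \cite{GG81} and by Hryniv and Pronska \cite{HP12}. Buterin and Yurko \cite{BY12} allowed complex potentials and arbitrary multiplicities, and obtained uniqueness and a reconstruction procedure by the method of spectral mappings \cite{FY01}. Existence and stability in this generality are due to Bondarenko and Gaidel \cite{BG21}. Their main theorem \cite[Theorem~4.1]{BG21} gives global solvability, and \cite[Theorem~5.1]{BG21} is a local result which permits multiple eigenvalues to split. Later work includes pencils with entire functions in a boundary condition \cite{Kuz21} and uniform stability for the case $q_1=0$ \cite{Bond24}. The title of \cite{UE25} indicates a related existence result; we have not been able to consult that article.

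The proof in \cite{BG21} estimates the entries of an infinite inverse matrix and their derivatives. It then approximates the model problem by smooth ones through a second model problem, and uses continuity of the spectral data to pass to the limit. Splitting is handled by another main equation and by an appendix on rational functions.

Our aim is to prove both theorems without these steps. We use one Hilbert--Schmidt equation for all multiplicities, together with two identities. The first, \eqref{ric}, expresses the derivative needed to reconstruct $q_1$ through undifferentiated quantities. The second, \eqref{vpi}, solves the truncated equation at $x=\pi$ in closed form and so gives the characteristic function. The only external facts about pencils that we use are the asymptotics \eqref{asympt}.

Several ingredients are borrowed. The main equation, the reconstruction formulas and the truncation of the data come from \cite{BY12,BG21}. Encircling the multiple eigenvalues by a contour is an idea of \cite{Bond20}, also used in \cite{BG21,Bond24}. Deriving the differential equation from uniqueness for the main equation is the classical argument (see \cite{FY01} and, for pencils, \cite{Yur00}). Our computation uses the commutator and symmetry identities familiar for integrable kernels \cite{IIKS,TW94}. For $q_1=0$, explicit changes of finitely many spectral data are classical \cite{PT87}.

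The results are arranged as follows.
\begin{itemize}
\item Section~\ref{sec:main} recalls the main equation of \cite{BG21} and introduces its integral form.
\item Section~\ref{sec:fin} treats finitely many circles and contains the two identities.
\item Section~\ref{sec:sol} proves the general solvability result, Theorem~\ref{thm:gen}. From it we deduce Theorem~\ref{thm:solve}, which is the main theorem of \cite{BG21}. One convention in its statement is explained in Remark~\ref{rem:theta}.
\item Section~\ref{sec:mult} deduces local solvability and stability, with splitting allowed (Theorem~\ref{thm:loc}).
\end{itemize}

\section{Main equation}\label{sec:main}

Let $S(x,\la)$ and $U(x,\la)$ solve \eqref{sys} with $S=U^{[1]}=0$ and $S^{[1]}=U=1$ at $x=0$. The characteristic function, the Weyl function and the Weyl solution are
$$
\Delta(\la):=S(\pi,\la),\qquad M(\la):=-U(\pi,\la)/\Delta(\la),\qquad \Phi:=U+MS.
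$$
Put $\mathbb Z_0:=\mathbb Z\setminus\{0\}$. By \emph{data} we mean complex numbers $\{\la_n,M_n\}_{n\in\mathbb Z_0}$ subject to the following condition.

\medskip
\textbf{Assumption} $(\mathcal O)$: each value occurs in $\{\la_n\}$ finitely many times, at consecutive indices of one sign.
\medskip

Let $m_n$ be the number of occurrences of the value $\la_n$, and let $\mathbb S$ be the set of indices of first occurrences. Set
$$
F_n(\la):=\sum_{\nu=0}^{m_n-1}\frac{M_{n+\nu}}{(\la-\la_n)^{\nu+1}},\qquad n\in\mathbb S.
$$
The data are \emph{the spectral data} of $L(q_0,q_1)$ if the $\la_n$ are exactly the zeros of $\Delta$, counted with multiplicities, and $F_n$ is the principal part of $M$ at $\la_n$ for each $n\in\mathbb S$.

Throughout, we fix a model problem $\tilde L=L(\tilde q_0,\tilde q_1)$ with $\tilde q_0\in L_2(0,\pi)$ and $p:=\tilde q_1\in W_2^1[0,\pi]$. Its objects carry a tilde, and primes denote derivatives in $x$. By \cite{BY12}, its spectral data can be numbered so that
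\begin{equation}\label{asympt}
\tilde\la_n=n+\tilde\omega_0+o(1),\quad \tilde M_n=O(|n|),\quad |n|\to\infty,\qquad \tilde\omega_0:=\frac1\pi\int_0^\pi p\,dx.
\end{equation}
In particular, $\tilde m_n=1$ for large $|n|$. Since $\tilde U\tilde S'-\tilde U'\tilde S=1$, we have
\begin{equation}\label{wr}
\tilde M(\la)\tilde S'(\pi,\la)+\tilde U'(\pi,\la)=-1/\tilde\Delta(\la).
\end{equation}
Define the symmetric kernel
\begin{equation}\label{defD}
\tilde D(x,\la,\mu):=\frac{\tilde S(x,\la)\tilde S'(x,\mu)-\tilde S'(x,\la)\tilde S(x,\mu)}{\la-\mu}
=\int_0^x(\la+\mu-2p(t))\tilde S(t,\la)\tilde S(t,\mu)\,dt.
\end{equation}

Now let arbitrary data be given. An index $k=n+\nu$ is called \emph{matched} if $n\in\mathbb S\cap\tilde{\mathbb S}$ and $0\le\nu<m_n=\tilde m_n$. For such indices put
$$
\xi_k:=|\la_n-\tilde\la_n|+\frac1{|n|}\sum_{s=\nu}^{m_n-1}|M_{n+s}-\tilde M_{n+s}|,
$$
and put $\xi_k:=1$ for the others. Set $\Omega:=\big(\sum_k(k\xi_k)^2\big)^{1/2}$.

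\subsection*{The equation in sequences}

The following notation is needed only to state Theorem~\ref{thm:solve} in its original form. In $\la_{n,i}$, $M_{n,i}$, $m_{n,i}$, $\mathbb S_i$, the value $i=0$ refers to the given data and $i=1$ to the model. For an entire function $f$, $n\in\mathbb S_i$ and $0\le\nu<m_{n,i}$, write
$$
f_{n+\nu,i}:=\frac{f^{(\nu)}(\la_{n,i})}{\nu!},\qquad
f^{n+\nu,i}:=\sum_{s=\nu}^{m_{n,i}-1}M_{n+s,i}\,f_{n+s-\nu,i}.
$$
Let $\theta_n:=|\la_n-\tilde\la_n|$, with one exception: $\theta_n:=1$ if $\la_n=\tilde\la_n$ but $f_{n,0}$ and $f_{n,1}$ involve derivatives of different orders. Let $\chi_n:=1/\theta_n$ if $\theta_n\ne0$, and $\chi_n:=0$ otherwise. The sequence $z=Zf$ is defined by $z_{n,0}:=n\chi_n(f_{n,0}-f_{n,1})$ and $z_{n,1}:=nf_{n,1}$. Then
\begin{equation}\label{invZ}
f_{n,0}=(\theta_nz_{n,0}+z_{n,1})/n,\qquad f_{n,1}=z_{n,1}/n.
\end{equation}

\begin{remark}\label{rem:theta}
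The exception is not mentioned in \cite{BG21}. It concerns only unmatched indices. Without it, \eqref{invZ} would equate two Taylor coefficients of different orders, and the change of unknowns that produces the main equation would be invalid. We therefore regard it as part of the definition. It plays no role in Theorems~\ref{thm:gen} and~\ref{thm:loc}.
\end{remark}

Obtain $\tilde P_{n,i;k,j}(x)$ from $\tilde D(x,\la,\mu)$ by applying $(\cdot)^{k,j}$ in $\mu$ and $(\cdot)_{n,i}$ in $\la$. In the space $\mathfrak B$ of bounded sequences $[z_{n,i}]$, consider the operator $\tilde H(x)$ with the blocks
\begin{equation}\label{defH}
[\tilde H_{n,i;k,j}]_{i,j=0}^1:=\frac nk
\begin{bmatrix}\chi_n&-\chi_n\\0&1\end{bmatrix}
[\tilde P_{n,i;k,j}]_{i,j=0}^1
\begin{bmatrix}\theta_k&1\\0&-1\end{bmatrix}.
\end{equation}

\textbf{Assumption} $(\mathcal I)$: the operators $I-\tilde H(x)$, $x\in[0,\pi]$, have uniformly bounded inverses in $\mathfrak B$.
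\medskip

The main equation of \cite{BG21} is $(I-\tilde H(x))z(x)=Z\tilde S(x,\cdot)$. Define $v_{n,i}(x)$ from its solution by the right-hand sides of \eqref{invZ}. With $\tilde B_{k,j}(x):=\tilde S(x,\cdot)^{k,j}$, and with summation over $j=0,1$ performed first, put
\begin{gather*}
\eps_1:=\sum_{k,j}(-1)^j\tilde B_{k,j}v_{k,j},\qquad
\eps_2:=\sum_{k,j}(-1)^j\la_{k,j}\tilde B_{k,j}v_{k,j},\qquad
\eps_3:=\sum_{k,j}(-1)^j\tilde B'_{k,j}v_{k,j},\\
\eps_4:=\sum_{j=0}^1(-1)^j\sum_{k\in\mathbb S_j}\sum_{\nu=0}^{m_{k,j}-2}\tilde B_{k+\nu+1,j}v_{k+\nu,j}.
\end{gather*}
In terms of $a=\eps_1$, $e=\eps_2+\eps_4$, $c=\eps_3$, the reconstruction formulas of \cite{BG21} read
\begin{gather}
q_1=p+\frac{a'}{1+a^2},\qquad b:=2(p-q_1)a,\qquad g:=e-2pa,\label{q1}\\
q_0=\tilde q_0+2e'-2p'a-4pa'+2(p-q_1)c+bg+\frac{b'}2+\frac{b^2}4.\label{q0}
\end{gather}

\subsection*{The equation on circles}

We call the data \emph{admissible}, for an integer $n_*\ge0$ and a circle $\ga_0$, if:
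\begin{itemize}
\item $\la_n$ and $\tilde\la_n$ lie inside $\ga_0$ for $|n|\le n_*$;
\item $m_n=\tilde m_n=1$ and $\xi_n\le1/2$ for $|n|>n_*$, and $\sum_n\xi_n<\infty$.
\end{itemize}
Any data with $\sum_n\xi_n<\infty$ are admissible for suitable $n_*$ and $\ga_0$. Put
\begin{equation}\label{defMhat}
\hat M_0:=\sum_{n\in\mathbb S,\,|n|\le n_*}F_n-\sum_{n\in\tilde{\mathbb S},\,|n|\le n_*}\tilde F_n,\qquad
\hat M_n:=F_n-\tilde F_n,\quad |n|>n_*.
\end{equation}
For $|n|>n_*$, let $\ga_n$ be the unit circle centered at $\tilde\la_n$. By \eqref{asympt},
\begin{equation}\label{estMn}
|\hat M_n(\la)|=\left|\frac{M_n-\tilde M_n}{\la-\la_n}+\frac{\tilde M_n(\la_n-\tilde\la_n)}{(\la-\la_n)(\la-\tilde\la_n)}\right|
\le\frac{C|n|\xi_n}{|\la-\tilde\la_n|}\quad\text{if }|\la-\tilde\la_n|\ge1.
\end{equation}
Let $\Gamma$ be the formal disjoint union of the positively oriented circles $\ga_k$, where $k=0$ or $|k|>n_*$. Fix a closed horizontal strip $\Pi$ containing all of them. Define
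$$
dV(\mu):=\frac{\hat M_k(\mu)\,d\mu}{2\pi\mathrm i}\ \text{ on }\ga_k,\qquad
\lb f\rb:=\int_\Gamma f(\mu)\,dV(\mu),\qquad \rho(\mu):=1+|\mu|.
$$
In the rest of this section, $C$ depends only on $\tilde L$, $n_*$, $\ga_0$ and the strip under consideration. Estimate \eqref{estMn} gives
\begin{equation}\label{tau}
\tau:=\int_\Gamma\frac{|dV|}{\rho}\le C\Big(\max_{\ga_0}|\hat M_0|+\sum_{|n|>n_*}\xi_n\Big)<\infty.
\end{equation}

\begin{lem}\label{lem:est}
For $x\in[0,\pi]$ and $\la,\mu$ in any fixed horizontal strip,
$$
|\tilde S(x,\la)|\le C/\rho(\la),\qquad |\tilde S'(x,\la)|\le C,\qquad |\tilde D(x,\la,\mu)|\le C/\rho(\la).
$$
\end{lem}

\begin{proof}
The kernel of the Volterra equation
$$
\tilde S(x,\la)=\frac{\sin\la x}\la+\int_0^x\frac{\sin\la(x-t)}\la\,(2\la p(t)+\tilde q_0(t))\tilde S(t,\la)\,dt
$$
is bounded by $C(|p(t)|+|\tilde q_0(t)|)$. Gronwall's inequality gives the first estimate, and differentiation of the equation gives the second. For $|\la-\mu|\le1$, the third follows from the integral in \eqref{defD}. For $|\la-\mu|\ge1$, it follows from the quotient in \eqref{defD} and the inequality $\rho(\la)/\rho(\mu)\le1+|\la-\mu|$.
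\end{proof}

Let $\mathcal H:=L_2(\Gamma,\rho\,|dV|)$, so that $\|1/\rho\|=\sqrt\tau$ and $\int_\Gamma|f|\,|dV|\le\sqrt\tau\,\|f\|$. Let $\mathcal E$ be the class of entire functions $f$ such that $\rho f$ is bounded in every horizontal strip. Their restrictions to $\Gamma$ belong to $\mathcal H$. By Lemma~\ref{lem:est}, $\tilde S(x,\cdot)\in\mathcal E$, and the formula
$$
(A(x)f)(\la):=\lb\tilde D(x,\la,\cdot)f\rb
$$
maps $\mathcal H$ into $\mathcal E$. Our main equation is
\begin{equation}\label{main}
v(x,\cdot)=\tilde S(x,\cdot)+A(x)v(x,\cdot).
\end{equation}
Since $A(x)\mathcal H\subset\mathcal E$, its solutions in $\mathcal H$ and in $\mathcal E$ correspond one-to-one. The same is true for the homogeneous equation.

\medskip
\textbf{Assumption} $(\mathcal U)$: for each $x\in[0,\pi]$, the equation $f=A(x)f$ has only the zero solution.
\medskip

From now on, $a$, $e$, $c$ denote the functions
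\begin{equation}\label{aec}
a(x):=\lb\tilde Sv\rb,\qquad e(x):=\lb\mu\tilde Sv\rb,\qquad c(x):=\lb\tilde S'v\rb,
\end{equation}
where $\tilde S$ and $v$ are taken at $(x,\mu)$. The proof of Theorem~\ref{thm:solve} shows that this agrees with their earlier meaning.

\begin{lem}\label{lem:HS}
The operator $A(x)$ is compact in $\mathcal H$, depends continuously on $x$ in norm, and satisfies $\|A(x)\|\le C\tau$. Under $(\mathcal U)$, the inverse $(I-A(x))^{-1}$ exists and is continuous in $x$. The functions $a,e,c$ are then continuous, vanish at $x=0$, and satisfy
\begin{equation}\label{estaec}
|a|+|e|+|c|\le C\tau\,\|(I-A(x))^{-1}\|.
\end{equation}
\end{lem}

\begin{proof}
Relative to the measure $\rho\,|dV|$, the kernel of $A(x)$ is continuous in $x$ and is bounded by $C/(\rho(\la)\rho(\mu))$. Hence its Hilbert--Schmidt norm is at most $C\tau$, and continuity follows by dominated convergence. The Fredholm alternative gives the inverse.

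Likewise, $\tilde S(x,\cdot)$ is continuous in $\mathcal H$, with norm at most $C\sqrt\tau$. The functions $G=\tilde S,\ \mu\tilde S,\ \tilde S'$ are bounded, so the functionals $f\mapsto\lb Gf\rb$ have norms at most $C\sqrt\tau$ and are continuous in $x$. Finally, $A(0)=0$ and $v(0,\cdot)=\tilde S(0,\cdot)=0$.
\end{proof}

\section{Finite perturbations}\label{sec:fin}

In this section we fix $N\ge n_*$ and keep only the circles $\ga_k$ with $|k|\le N$. The symbols $\Gamma$, $\lb\cdot\rb$, $\mathcal H$, $A$, $v$, $a$, $e$, $c$ refer to this bounded contour, and we assume $(\mathcal U)$ for it. Lemma~\ref{lem:HS} applies without change.

The second $x$-derivatives of $\tilde S$ and $\tilde D$ are combinations of $1$, $\tilde q_0$, $p'$ with continuous coefficients. So $\tilde S$, $A$ and $(I-A)^{-1}$ are of class $W_2^2$ in $x$, as vector- or operator-valued functions. By \eqref{main}, $v$ is a $W_2^2$-function of $x$ with values in $C(\Gamma)$. This justifies the differentiations below.

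Let $\tilde y$ denote either $\tilde S(x,\la)$ with $\la\in\mathbb C$, or $\tilde\Phi(x,\la)$ with $\la\notin\Pi$. Put
$$
E(x,\la,\mu):=\frac{\tilde y\,\tilde S'(x,\mu)-\tilde y'\,\tilde S(x,\mu)}{\la-\mu},\qquad Tf:=\lb Ef\rb,\qquad u:=\tilde y+Tv.
$$
In the first case, $T=A$ and $u=v$. In both cases $E'=(\la+\mu-2p)\,\tilde y\,\tilde S(x,\mu)$. This formula and the definition of $E$ give two rules:
\begin{equation}\label{rules}
(Tf)'=Tf'+\tilde y\,\lb(\la+\mu-2p)\tilde Sf\rb,\qquad
\la\,Tf=T(\mu f)+\tilde y\,\lb\tilde S'f\rb-\tilde y'\lb\tilde Sf\rb.
\end{equation}
Taking $f=v$ and recalling that $g=e-2pa$, we get
\begin{align}
u'-Tv'&=(\la a+g)\tilde y+\tilde y',\label{r1}\\
\la u-T(\mu v)&=(\la+c)\tilde y-a\tilde y'.\label{r2}
\end{align}

\begin{lem}\label{lem:ric}
The following identity holds:
\begin{equation}\label{ric}
a'=2c+2ae-2pa^2.
\end{equation}
\end{lem}

\begin{proof}
Since $\tilde D$ is symmetric, $\lb f_1Af_2\rb=\lb f_2Af_1\rb$. Using \eqref{main} and then \eqref{r1} with $\tilde y=\tilde S$, we find
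$$
a'-c=\lb v'\tilde S\rb=\lb v'\,(I-A)v\rb=\lb v\,(I-A)v'\rb=ae+ga+c.\qedhere
$$
\end{proof}

\begin{lem}\label{lem:ode}
Suppose that $1+a^2\ne0$ on $[0,\pi]$. Define $q_1\in W_2^1$ and $q_0\in L_2$ by \eqref{q1}--\eqref{q0}, and put $\Theta(x):=\exp\big(\frac12\int_0^xb\,dt\big)$. Then $\Theta u$ satisfies the differential equation in \eqref{eqv}.
\end{lem}

\begin{proof}
Put $h:=\lb\mu\tilde S'v\rb$, so that $\lb\mu\tilde Sv'\rb=e'-h$. Recall that $\lb\tilde Sv'\rb=a'-c$. Differentiate \eqref{r1}, multiply \eqref{r2} by $\la$, and apply \eqref{rules} once more:
\begin{align*}
u''-Tv''&=\big[(\la-2p)(a'-c)+e'-h+\la a'+g'+\tilde q_0+2\la p-\la^2\big]\tilde y+(\la a+g)\tilde y',\\
\la^2u-T(\mu^2v)&=(\la^2+\la c+h)\tilde y-(\la a+e)\tilde y'.
\end{align*}
The sum of these relations is
\begin{equation}\label{r3}
u''+\la^2u-T(v''+\mu^2v)=\big[2\la(p+a')+\tilde q_0+e'+g'-2p(a'-c)\big]\tilde y-2pa\,\tilde y'.
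\end{equation}
Set
$$
\kappa:=q_0-\frac{b'}2-\frac{b^2}4,\qquad \mathcal L_\la u:=u''+bu'+(\la^2-2\la q_1-\kappa)u.
$$
By \eqref{r1}, \eqref{r2} and \eqref{r3}, the difference $\mathcal L_\la u-T(\mathcal L_\mu v)$ is a combination of $\la\tilde y$, $\tilde y'$ and $\tilde y$, with the respective coefficients
$$
2(p+a')+ba-2q_1,\qquad -2pa+b+2q_1a,\qquad \tilde q_0+e'+g'-2p(a'-c)+bg-2q_1c-\kappa.
$$
The first two vanish by \eqref{q1}, and the third by \eqref{q0}. Thus $\mathcal L_\la u=T(\mathcal L_\mu v)$ for almost every $x$.

For $\tilde y=\tilde S$ this says that $(I-A)\mathcal L_\mu v=0$. Hence $\mathcal L_\mu v=0$ in $\mathcal H$, and therefore $\mathcal L_\la u=0$ for both choices of $\tilde y$. It remains to note that
$$
(\Theta u)''+(\la^2-2\la q_1-q_0)\Theta u=\Theta\,\mathcal L_\la u.\qedhere
$$
\end{proof}

\begin{lem}\label{lem:end}
Under the conditions of Lemma~\ref{lem:ode}, the problem $L(q_0,q_1)$ has
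\begin{equation}\label{finDM}
\Delta(\la)=\Theta(\pi)\tilde\Delta(\la)\prod_{0<|n|\le N}\frac{\la-\la_n}{\la-\tilde\la_n},\qquad
M(\la)=\tilde M(\la)+\sum_{|k|\le N}\hat M_k(\la).
\end{equation}
\end{lem}

\begin{proof}
\textbf{Step 1.} Denote the product in \eqref{finDM} by $r(\la)$, and put $w:=\tilde\Delta r\in\mathcal E$. We claim that
\begin{equation}\label{vpi}
v(\pi,\la)=w(\la).
\end{equation}
Let $F$ and $\tilde F$ be the sums of those $F_n$ and $\tilde F_n$, respectively, for which $|n|\le N$. For $f$ analytic on $\Pi$, the number $\lb f\rb$ is the sum of the residues of $(F-\tilde F)f$ in $\Pi$. The functions $Fw$ and $\tilde M\tilde\Delta$ are entire. Also, $\tilde F$ and $\tilde M$ have the same principal parts at the points $\tilde\la_n$, $|n|\le N$. Summing residues over these distinct points and using \eqref{wr}, we obtain for $\la\notin\Pi$
\begin{align*}
(A(\pi)w)(\la)&=-\sum\Res_\mu\ \tilde M(\mu)w(\mu)\,\frac{\tilde\Delta(\la)\tilde S'(\pi,\mu)-\tilde S'(\pi,\la)\tilde\Delta(\mu)}{\la-\mu}\\
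&=\tilde\Delta(\la)\sum\Res_\mu\frac{r(\mu)}{\la-\mu}=\tilde\Delta(\la)\,(r(\la)-1).
\end{align*}
The last equality is the partial fraction expansion of $r$, since $r(\infty)=1$. So $w$ solves \eqref{main} at $x=\pi$, and uniqueness gives \eqref{vpi}.

\smallskip
\textbf{Step 2.} At $x=0$ we have $A=0$, $v=0$, $a=g=b=0$, $\Theta=1$ and $\Theta'=0$. Then \eqref{r1} gives $v'(0,\la)=1$. By Lemma~\ref{lem:ode}, $S=\Theta v$, and \eqref{vpi} yields the formula for $\Delta$.

Now take $\tilde y=\tilde\Phi$ and $\la\notin\Pi$, so that $\Delta(\la)\neq0$. Since $\tilde\Phi(\pi,\la)=0$,
$$
u(\pi,\la)=-\tilde\Phi'(\pi,\la)\Big\lb\frac{\tilde\Delta(\mu)w(\mu)}{\la-\mu}\Big\rb=0,
$$
because $Fw$ and $\tilde F\tilde\Delta$ are entire. As $u(0,\la)=1$, we conclude that $\Theta u=\Phi$. Finally, $E(0,\la,\mu)=1/(\la-\mu)$, so \eqref{r1} and Cauchy's formula give
$$
M(\la)=u'(0,\la)=\tilde M(\la)+\Big\lb\frac1{\la-\mu}\Big\rb=\tilde M(\la)+\sum_{|k|\le N}\hat M_k(\la).\qedhere
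$$
\end{proof}

\section{Solvability and stability}\label{sec:sol}

We return to the whole contour $\Gamma$.

\begin{thm}\label{thm:gen}
Let the data be admissible and satisfy $(\mathcal U)$. Then $a\in C^1[0,\pi]$. If moreover $1+a^2\ne0$ on $[0,\pi]$, then \eqref{q1}--\eqref{q0} define $q_1\in C[0,\pi]$ and $q_0\in C^{-1}[0,\pi]$, and the given data are the spectral data of $L(q_0,q_1)$. In addition,
\begin{equation}\label{esteta}
|q_1(x)-\tilde q_1(x)|+\Big|\int_0^x(q_0-\tilde q_0)\,dt\Big|\le C\eta,\qquad \eta:=\max_{[0,\pi]}(|a|+|e|+|c|),
\end{equation}
where $C$ depends only on upper bounds for $|p|$, $\eta$ and $|1+a^2|^{-1}$.
\end{thm}

\begin{proof}
\textbf{Step 1.} Mark the objects of Section~\ref{sec:fin} by the index $N$, and regard $A_N(x)$ as an operator in the full space $\mathcal H$. Let $\tau_N$ be the part of the integral \eqref{tau} taken over the circles with $|k|>N$; it tends to zero. The kernel bound in Lemma~\ref{lem:HS} gives
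$$
\|A(x)-A_N(x)\|\le C\sqrt{\tau\tau_N}.
$$
So for large $N$ the operators $I-A_N(x)$ are invertible, the truncated contour satisfies $(\mathcal U)$, and $v_N\to v$ in $\mathcal H$ uniformly in $x$. Since
$$
|a-a_N|+|e-e_N|+|c-c_N|\le C\sqrt\tau\,\|v-v_N\|+C\sqrt{\tau_N}\,\|v\|,
$$
the functions $a_N,e_N,c_N$ converge uniformly to $a,e,c$. By Lemma~\ref{lem:ric}, the derivatives $a_N'$ converge uniformly as well. Hence $a\in C^1[0,\pi]$, and \eqref{ric} holds on the whole contour.

\smallskip
\textbf{Step 2.} Let $1+a^2\neq0$. Then $1+a_N^2\ne0$ for large $N$. The integrated form of \eqref{q0} is
\begin{equation}\label{sigma}
\sigma=\tilde\sigma+2e-2pa+\frac b2+\int_0^x\Big(2(p-q_1)c-2pa'+bg+\frac{b^2}4\Big)dt.
\end{equation}
After \eqref{ric} is substituted for $a'$, formulas \eqref{q1} and \eqref{sigma} contain no derivatives. They show that $q_1$ and $\sigma$ are continuous and satisfy \eqref{esteta}. They also show that $q_{1,N}\to q_1$, $\sigma_N\to\sigma$ and $\Theta_N\to\Theta:=\exp(\frac12\int_0^xb\,dt)$ uniformly.

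\smallskip
\textbf{Step 3.} Solutions of \eqref{sys} depend continuously on the coefficients. Therefore $S_N(\pi,\la)\to S(\pi,\la)$ and $U_N(\pi,\la)\to U(\pi,\la)$. For $\la\notin\Pi$, passing to the limit in \eqref{finDM} gives first $\Delta(\la)\ne0$ and then both formulas
\begin{equation}\label{DM}
\Delta(\la)=\Theta(\pi)\tilde\Delta(\la)\prod_{n\in\mathbb Z_0}\frac{\la-\la_n}{\la-\tilde\la_n},\qquad
M(\la)=\tilde M(\la)+\sum_k\hat M_k(\la).
\end{equation}
Indeed, by \eqref{estMn} and $\sum\xi_n<\infty$, the product and the series converge absolutely and uniformly on any compact set once finitely many terms are removed. Thus \eqref{DM} extends to an identity of meromorphic functions in $\mathbb C$. The first formula shows that the zeros of $\Delta$ are exactly the $\la_n$, with the prescribed multiplicities. The second shows that the principal parts of $M$ are the $F_n$.
\end{proof}

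The main theorem of \cite{BG21} now follows by a change of notation.

\begin{thm}\label{thm:solve}
Let $\tilde q_0\in L_2(0,\pi)$ and $\tilde q_1\in W_2^1[0,\pi]$. Let $\{\la_n,M_n\}_{n\in\mathbb Z_0}$ satisfy $(\mathcal O)$, $(\mathcal I)$ and $\Omega<\infty$. Then $\eps_1\in C^1[0,\pi]$. If $1+\eps_1^2\ne0$ on $[0,\pi]$, then these numbers are the spectral data of $L(q_0,q_1)$, where $q_0\in C^{-1}[0,\pi]$ and $q_1\in C[0,\pi]$ are given by \eqref{q1}--\eqref{q0} with $a=\eps_1$, $e=\eps_2+\eps_4$, $c=\eps_3$. Moreover,
\begin{equation}\label{estq}
\Big|\int_0^x(q_0-\tilde q_0)\,dt\Big|\le C\Omega,\qquad |q_1(x)-\tilde q_1(x)|\le C\Omega,\qquad x\in[0,\pi].
\end{equation}
The constant depends only on $\tilde L$ and on upper bounds for $\Omega$, $\|(I-\tilde H(x))^{-1}\|$, $|1+\eps_1^2|^{-1}$ and, at the finitely many unmatched indices, $|\la_n|+|M_n|+\chi_n$.
\end{thm}

\begin{proof}
\textbf{Step 1.} Since $\sum\xi_n\le C\Omega$, the data are admissible for some $n_*$ and $\ga_0$. Let $f\in\mathcal E$, and let $G$ be entire and bounded in $\Pi$. The residue theorem and Leibniz's rule give
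\begin{equation}\label{res}
\lb Gf\rb=\sum_{k\in\mathbb Z_0}\big(G^{k,0}f_{k,0}-G^{k,1}f_{k,1}\big).
\end{equation}
Cauchy's estimate for $df/d\la$ shows that $Zf\in\mathfrak B$. Take $G=\tilde D(x,\la,\cdot)$ in \eqref{res}. The series then converges locally uniformly in $\la$, so we may apply $Z$ term by term. By \eqref{invZ} and \eqref{defH}, the result is
$$
ZA(x)f=\tilde H(x)Zf.
$$
If $f=A(x)f$, then $Zf=0$ by $(\mathcal I)$. All the $f_{k,j}$ then vanish by \eqref{invZ}, and $f=A(x)f=0$ by \eqref{res}. So $(\mathcal U)$ holds.

Applying $Z$ to \eqref{main}, we see that $z=Zv$. Hence the $v_{k,j}$ are the Taylor coefficients of $v$. For $k\in\mathbb S_j$ we have $(\mu v)_{k+\nu,j}=\la_{k,j}v_{k+\nu,j}+v_{k+\nu-1,j}$, where the last term is absent if $\nu=0$. Now \eqref{res} gives $a=\eps_1$, $e=\eps_2+\eps_4$ and $c=\eps_3$. Theorem~\ref{thm:gen} yields every assertion except \eqref{estq}.

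\smallskip
\textbf{Step 2.} Let $C$ depend on the quantities listed in the theorem. Unmatched indices satisfy $|k|\le\Omega$, and all the $\la_k$ lie in a strip determined by those quantities. Lemma~\ref{lem:est} and Cauchy's estimates give $\|Z\tilde S(x,\cdot)\|_{\mathfrak B}\le C$, whence $\|z(x)\|_{\mathfrak B}\le C$.

Let $G$ be one of $\tilde S$, $\mu\tilde S$, $\tilde S'$. This function and its $\mu$-derivatives are bounded in strips. By \eqref{asympt} and the definition of $\xi_k$,
$$
\theta_k|G^{k,0}|+|G^{k,0}-G^{k,1}|\le C|k|\xi_k;
$$
for unmatched $k$ this is just the boundedness of the left-hand side. From \eqref{res} and \eqref{invZ},
$$
|\lb Gv\rb|=\Big|\sum_k\frac1k\Big(\theta_kG^{k,0}z_{k,0}+(G^{k,0}-G^{k,1})z_{k,1}\Big)\Big|\le C\sum_k\xi_k\le C\Omega.
$$
Thus $\eta\le C\Omega$, and \eqref{esteta} implies \eqref{estq}.
\end{proof}

\section{Multiple eigenvalue splitting}\label{sec:mult}

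Theorem~\ref{thm:gen} does not compare the multiplicities inside $\ga_0$, so splitting needs no new construction. Fix $n_*$ and a circle $\ga_0$ such that the $\tilde\la_n$ with $|n|\le n_*$ lie inside $\ga_0$, while the others are simple and lie outside it. By \eqref{asympt}, the circle $|\la-\tilde\omega_0|=n_*+\frac12$ will do for large $n_*$. For arbitrary data, define $\hat M_0$ by \eqref{defMhat}. The next statement is \cite[Theorem~5.1]{BG21}.

\begin{thm}\label{thm:loc}
There exist $\de_0>0$ and $C$, depending only on $\tilde L$, $n_*$ and $\ga_0$, with the following property. Any numbers $\{\la_n,M_n\}_{n\in\mathbb Z_0}$ satisfying $(\mathcal O)$ and
$$
\de:=\max\Big\{\max_{\ga_0}|\hat M_0|,\ \Big(\sum_{|n|>n_*}(n\xi_n)^2\Big)^{1/2}\Big\}\le\de_0
$$
are the spectral data of a problem $L(q_0,q_1)$ with $q_0\in C^{-1}[0,\pi]$ and $q_1\in C[0,\pi]$. The estimates \eqref{estq} hold with $\de$ in place of $\Omega$.
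\end{thm}

\begin{proof}
\textbf{Step 1.} We check admissibility. If $\de_0\le1/2$, then $\xi_n\le1/2$ for $|n|>n_*$. These indices are therefore matched, and $m_n=1$ for them. To locate the other $\la_n$, consider
$$
W:=\tilde S'(\pi,\cdot)(\tilde M+\hat M_0)+\tilde U'(\pi,\cdot)=-\frac1{\tilde\Delta}\Big(1-\tilde\Delta\,\tilde S'(\pi,\cdot)\hat M_0\Big),
$$
where the second equality is \eqref{wr}. For small $\de_0$, the last bracket differs from $1$ by less than $1$ on $\ga_0$. So the winding number of $W$ along $\ga_0$ equals that of $1/\tilde\Delta$, which is $-2n_*$. Hence $W$ has at least $2n_*$ poles inside $\ga_0$, counted with multiplicities.

Inside $\ga_0$, the function $\tilde M+\hat M_0$ differs from $\sum_{n\in\mathbb S,\,|n|\le n_*}F_n$ by an analytic function. Thus $W$ can have poles there only at the points $\la_n$ with $|n|\le n_*$, of orders at most $m_n$. There are just $2n_*$ such indices, so all these points lie inside $\ga_0$.

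\smallskip
\textbf{Step 2.} By \eqref{tau}, $\tau\le C\de$. For small $\de_0$, Lemma~\ref{lem:HS} gives $\|A(x)\|\le1/2$. Hence $(\mathcal U)$ holds, and $\eta\le C\de\le1/2$ by \eqref{estaec}. Then $|1+a^2|\ge3/4$, and Theorem~\ref{thm:gen} completes the proof.
\end{proof}

We also recover \cite[Corollary~4.3]{BG21}.

\begin{cor}
All data with sufficiently small $\Omega$ are the spectral data of a problem $L(q_0,q_1)$ with $q_0\in C^{-1}[0,\pi]$ and $q_1\in C[0,\pi]$. The estimates \eqref{estq} hold with $C$ depending only on $\tilde L$.
\end{cor}

\begin{proof}
For small $\Omega$, all indices are matched and the $\la_n$ with $|n|\le n_*$ stay away from $\ga_0$. Hence $\de\le C\Omega$, and Theorem~\ref{thm:loc} applies.
\end{proof}

\end{document}
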